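# Poisson bounds and a general averaging theorem for weakly reversible reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a law of large numbers and a functional central limit theorem for multiscale stochastic mass-action systems whose fast subsystem is an arbitrary weakly reversible network. The fast network may have any order, any rate constants and an infinite state space. Under combinatorial conditions on the scaling exponents, the theorem also allows any number of time scales and short-lived intermediates. The proof rests on a Lyapunov function whose constants do not depend on the volume, the separation of time scales, or the communicating class. It has two further consequences. Every weakly reversible network satisfies the Poisson bound $\pi(x)\le C^{1+|x|}/x!$ on each class. In large volume, its stationary distributions concentrate exponentially on a compact subset of the open orthant.

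## 1. Introduction

### 1.1 Previous results

*Averaging.* Kang and Kurtz [10] and Kang, Kurtz and Popovic [11] prove limit theorems for multiscale networks under analytic hypotheses: ergodicity of the fast subsystem, solvability of Poisson equations, and integrability bounds. These must be checked in each model. Cappelletti and Wiuf [7] eliminate short-lived intermediates. Enger and Pfaffelhuber [8] give a common recipe that also yields fluctuations in the presence of intermediates. It assumes a first-order fast subsystem and is carried out example by example. Laurence and Robert [12] prove an averaging principle for nonlinear networks with complexes $k_iS_i$.

*Stability.* Complex-balanced networks have Poisson stationary distributions [4]. Anderson and Kim [5] conjectured that all weakly reversible networks are positive recurrent. This was proved for two species in [1], and in general by Cappelletti and Cuniberti [6] and by Peng, Deng, Zou and Li [16]. The best general tail bound, from [16], is
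$$x!\,\pi(x)\le C_\delta\exp\big(\delta\|x\|_\infty\log(2+\|x\|_\infty)\big)\qquad\text{for every }\delta>0,$$
where $C_\delta$ depends on the rate constants and the class. These theorems concern one fixed chain. They do not control families in which the volume or the ratios of rates diverge.

*Large volume.* The asymptotics of stationary distributions are known for complex-balanced networks [3], and there is a large deviation theory for a class of strongly endotactic networks [2]. Permanence of deterministic weakly reversible systems was recently proved in [14, 15].

### 1.2 A uniform Lyapunov function

Write $|\cdot|$ for the $\ell^1$ norm, $x!=\prod_i x_i!$, and $(x)_y=x!/(x-y)!$, which is $0$ unless $x\ge y$. A *network* is a finite family $\mathcal R$ of reactions $y_r\to y_r'$ between vectors of $\mathbb N^d$, called complexes. Repeated reactions and loops are allowed. The network is *weakly reversible* if every reaction lies on a directed cycle of reactions. Put $\zeta_r=y'_r-y_r$ and $\Delta_rf(x)=f(x+\zeta_r)-f(x)$.

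The *state graph* has vertex set $\mathbb N^d$ and an edge $(z,r)$ from $z+y_r$ to $z+y_r'$ for every $z\in\mathbb N^d$ and $r\in\mathcal R$. Its paths and cycles are undirected unless stated otherwise. Under weak reversibility an edge can be undone by edges with the same $z$. The components are then the communicating *classes*.

Call weights $w_r>0$ *balanced* if every reaction $r$ lies on a directed cycle of reactions of weight at least $w_r$. Constant weights on a weakly reversible network are balanced. So is any superposition of weakly reversible networks, each with its own speed. For $c\in(0,\infty)^d$ put
$$q_r(x)=w_r\,c^{-y_r}(x)_{y_r}.$$

**Theorem 1.** For every weakly reversible network there is $C_0$ with the following property. Let $K\ge1$, let $c\in(0,\infty)^d$, let $w$ be balanced, and put $C=(2K)^{C_0}$. There is $W:\mathbb N^d\to(0,\infty)$ with $W(0)=1$ and
$$C^{-1}\frac{x_i+1}{c_i}\le \frac{W(x+e_i)}{W(x)}\le C\,\frac{x_i+1}{c_i}.\tag{1}$$
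On every class $\Gamma$ there is a function $V$, attaining its minimum, such that for all $x\in\Gamma$ and all $\kappa_r\in[1/K,K]$,
$$q_r(x)|\Delta_rV(x)|\le CW(x),\tag{2}$$
$$\sum_r\kappa_rq_r(x)\Delta_rV(x)\le -W(x)+C\min_\Gamma W.\tag{3}$$
Consequently, every chain on $\Gamma$ with rates $\kappa_r(x)q_r(x)$, where $\kappa_r(x)\in[1/K,K]$, is non-explosive and positive recurrent. Its stationary law satisfies $\pi(W)\le C\min_\Gamma W$ and
$$\pi(x)\le C^{1+|x-x'|}\,\frac{c^x/x!}{c^{x'}/x'!}\qquad\text{for all }x,x'\in\Gamma.\tag{4}$$

For a fixed system and class, (4) gives $\pi(x)\le C_1^{1+|x|}/x!$. This is optimal up to the value of $C_1$, since Poisson laws occur. For the applications, the essential point is that $C$ is independent of $c$, $w$ and $\Gamma$.

**Theorem 2 (stochastic permanence).** Fix a weakly reversible network, rate constants $\kappa_r>0$, and $\delta\in(0,1)$. In volume $\Omega$ use the classical rates $\kappa_r\Omega^{1-|y_r|}(x)_{y_r}$. There is $\varepsilon>0$ such that, for all large $\Omega$, the stationary law of every class meeting $\Omega[\delta,1/\delta]^d$ satisfies
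$$\pi\big\{x:\ x/\Omega\notin[\varepsilon,1/\varepsilon]^d\big\}\le e^{-\varepsilon\Omega}.$$

### 1.3 The multiscale theorem

Consider $m$ abundant species with counts $NX^N$ and $d$ scarce species with counts $Z^N$. Reaction $r$ consumes $(\nu_r,y_r)$ and produces $(\nu_r',y_r')$. With $\xi_r=\nu'_r-\nu_r$, the process $(X^N,Z^N)$ jumps from $(v,z)$ to $(v+\xi_r/N,\,z+\zeta_r)$ at rate
$$N^{\beta_r}k_r^N(v)\,(z)_{y_r},\qquad k^N_r(v)=\kappa_rN^{-|\nu_r|}(Nv)_{\nu_r}.$$
This is the setting of [8], without the restriction to first order. Put $k_r(v)=\kappa_rv^{\nu_r}$. The *fast network* consists of the reactions $y_r\to y_r'$. Call $r$ *coupled* if $(\nu_r,\nu'_r)\ne0$. Let $Z^N(0)=o$, and let $\Gamma$ be the class of $o$ in the fast network.

Choose $a\in[0,\infty)^d$ with $a\cdot o=0$. Species with $a_i>0$ are the intermediates. Define the *order* of reaction $r$, and the *cost* of firing it at a state $z\ge y_r$, by
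$$\rho_r=\beta_r-a\cdot y_r,\qquad \vartheta_r(z)=1-\rho_r+a\cdot(z-y_r).$$
Let $s(z)$ be the least $s\ge0$ such that $z$ is joined to $o$ by edges of cost at most $s$. We assume that $a$ and $\beta$ are rational, and that:

- **(H1)** Every $r$ lies on a directed cycle of the fast network whose reactions have order at least $\rho_r$.
- **(H2)** Coupled reactions have order at most $1$.
- **(H3)** For $z\in\Gamma$ we have $s(z)\le a\cdot z$, and $s(z)\le\vartheta_r(z)$ for every coupled $r$ with $y_r\le z$.

Condition (H3) excludes long-lived traps. Here are two basic cases. Rationality is unnecessary in both.

**(A) Arbitrary weakly reversible fast networks.** If all $\beta_r=1$, take $a=0$. The hypotheses then reduce to weak reversibility of the fast network. One may also superpose any number of faster, uncoupled, weakly reversible networks.

**(B) First-order fast networks with intermediates.** Assume (H1), (H2), and $|y|\le1$ for all fast complexes. Assume also that each linkage class (component of the graph of complexes) is connected by reactions of order at least $1$ and contains a complex with $a\cdot y=0$.

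Then (H3) holds. From $z\neq0$, remove the intermediates one at a time, in decreasing order of $a_i$. The costs are at most $a\cdot z-\max\{a_i:z_i>0\}$. Then reach $o$ by moving one molecule at a time, at cost at most $0$. This covers all five networks treated in [8], started without intermediates. For instance, their Section 4.4 has $a=(0,2,1)$.

Let $\mathcal O$ be the set of $v\in\mathbb R^m$ with $v_i>0$ for every abundant species $i$ that occurs as a reactant. For $v\in\mathcal O$ put
$$q_r(z)=N^{\beta_r-1}(z)_{y_r},\qquad \mathcal A_v=\sum_rk_r(v)q_r\Delta_r,\qquad F=\sum_rk_r(v)q_r\xi_r .$$
Let $\pi_v$ be the stationary law of $\mathcal A_v$ on $\Gamma$. For the chain $Z$ generated by $\mathcal A_v$, let $\tau_o$ be the hitting time of $o$. Define
$$\bar F^N(v)=\pi_v(F),\qquad \chi(v,z)=\mathbb E_z\int_0^{\tau_o}\big(F(v,Z_t)-\bar F^N(v)\big)\,dt,$$
$$\Sigma^N(v)=\pi_v\Big(\sum_rk_rq_r(\xi_r+\Delta_r\chi)(\xi_r+\Delta_r\chi)^\top\Big).$$

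**Theorem 3.** Assume (H1)–(H3). On compact subsets of $\mathcal O$, the functions $\bar F^N$ and $\Sigma^N$ are well defined and smooth for large $N$. They converge uniformly, with all derivatives, to limits $\bar F$ and $\Sigma$.

Let $\dot v=\bar F(v)$, $v(0)=v_0$, have a solution in $\mathcal O$ on $[0,T]$. Let $v^N$ solve the same problem with $\bar F^N$. If $\sqrt N(X^N(0)-v_0)\to u_0$, then $X^N\to v$ uniformly on $[0,T]$ in probability, and
$$\sqrt N\,(X^N-v^N)\Rightarrow U,\qquad dU=D\bar F(v)\,U\,dt+\Sigma(v)^{1/2}dB,\quad U(0)=u_0 ,$$
where $B$ is a standard Brownian motion. The probability of explosion before $T$ tends to $0$.

When all $\beta_r=1$, the coefficients do not depend on $N$, and $v^N=v$. The theorem does not treat abundances of order $N^\alpha$ with $0<\alpha<1$.

### 1.4 Method and credit

We first solve a model in which $\log(x!/c^x)$ is replaced by a linear function (Section 3). We then add up solutions for many linear functions (Sections 4 and 5).

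The idea of selecting slopes by a hierarchy of affine functions comes from [14]. Heights of unused molecules, minimax paths, Dickson's lemma and sums over directions are used in [6, 16], where the constants depend on the direction. The main new step is Proposition 6, whose constants are the same for all linear energies, however many scales they contain.

Lemma 5 is a graph form of the existence of universal Gröbner bases, proved by Sikora's compactness argument [17]. Section 6 uses the corrector method of [8, 11] and a hierarchy of clusters in the manner of Freidlin and Wentzell.

Below, $C$ may change from line to line.

## 2. Two finiteness lemmas

Dickson's lemma says that a subset of $\mathbb N^n$ has finitely many coordinatewise minimal elements. We combine it with the fact that a path translated by a nonnegative vector is again a path.

**Lemma 4.** For every network there is $R$ with the following property. Any two states $x,x'$ in one component are joined by a path of at most $R|x-x'|$ edges that stays within distance $R$ of the box with opposite corners $x$ and $x'$.

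*Proof.* To each connected pair $x\ne x'$ associate $(b,u,u')$, where $b=x\wedge x'$, $u=x-b$ and $u'=x'-b$. Fix a path for each of the finitely many minimal triples. If $(b_0,u_0,u_0')\le(b,u,u')$ is minimal, a translate of its path joins $x$ to $x-u_0+u_0'$. This point lies in the box and is strictly closer to $x'$. Iterate. ∎

Until the end of Section 3, assume that the network has no loops and that $|y_r|=|y_r'|$ for all $r$. All classes are then finite. Put $n=d+|\mathcal R|$. Identify a state $x$ with $(x,0)\in\mathbb Z^n$ and an edge $(z,r)$ with $(z,e_r)\in\mathbb Z^n$.

Fix a translation-invariant total order on $\mathbb Z^n$. Call an edge *redundant* if it is the largest edge of some cycle. Call a state *redundant* if it is not the smallest in its class. The non-redundant edges form the minimum spanning tree of each class.

**Lemma 5.** There is $R_1$, independent of the order, such that every redundant edge is the largest edge of a cycle of length at most $R_1$, and every redundant state is joined to a smaller state by at most $R_1$ edges.

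*Proof.* Fix an order. Choose a witnessing cycle or path for each coordinatewise minimal redundant edge or state. There are finitely many witnesses, and their translates witness every redundant edge and state.

Suppose a second order agrees with the first on the finitely many comparisons in these witnesses. Then everything redundant for the first order is redundant for the second. In each finite class, the numbers of redundant edges and states do not depend on the order. So the redundant sets coincide, and the same witnesses serve the second order.

The orders form a closed subset of the compact space $\{0,1\}^{\mathbb Z^n}$. We have found one bound valid on a neighbourhood of each order. Take a finite subcover. ∎

## 3. Linear energies

We regard vectors as linear functionals. A pair $(h,\lambda)$ is *$(R,g)$-separated* if, for every integer vector $\zeta$ with $|\zeta|\le R$, either $h(\zeta)=\lambda(\zeta)=0$, or one of $\pm\zeta$ satisfies
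$$g\le\lambda(\zeta)\le h(\zeta)/4 .$$
Write $\Delta_ef$ for the increment of $f$ along the edge $e$.

**Proposition 6.** There are $R$ and $M$, depending only on the network, with the following property. Let $K\ge2$, and let $h,\lambda\in\mathbb R^n$ be $(R,M\log K)$-separated. Suppose that every reaction $r$ lies on a directed cycle of reactions $r'$ with $h(0,e_{r'})\le h(0,e_r)$. Then each class carries a function $V$ such that
$$e^{-h(e)}|\Delta_eV|\le (Ke^{|\lambda|})^Me^{-\lambda(x)}\tag{5}$$
for every edge $e$ leaving $x$. Moreover, unless $x$ minimizes $h-\lambda$ on the class,
$$\sum_{e\text{ leaving }x}\kappa_e\,e^{-h(e)}\Delta_eV\le-e^{-\lambda(x)}\qquad\text{for all }\kappa_e\in[1/K,K].\tag{6}$$

*Proof.* **Step 1: a local order.** Choose $R\ge2$ so that any two states or edges on a path or cycle of length at most $R_1+1$ differ by a vector of norm at most $R$. Call integer vectors of norm at most $R$ *short*.

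Let $S$ be the group generated by the short $\zeta$ with $h(\zeta)=0$. Let $\mathcal C$ be the monoid generated by the short $\zeta$ with $h(\zeta)\ge0$. Write $b\sqsubseteq b'$ if $b'-b\in\mathcal C$, and put $\|b\|=\min_{\sigma\in S}|b-\sigma|$.

There are finitely many possible sign patterns of $h$ on short vectors. For each, fix an integer functional $\alpha$ with that pattern. It exists because the pattern defines a nonempty rational polyhedral cone. Then $h,\lambda,\alpha$ vanish on $S$, and
$$\|b\|\le R\,\alpha(b)\qquad(b\in\mathcal C).\tag{7}$$

Put $s=M_1\log K$, $t=M_2\log K$ and $\lambda'=\lambda-s\alpha$. We choose $M_1$, $M_2$ and $M$ in this order. In this proof $C$ depends only on the network, and not on these three numbers. For $M$ large, separation gives
$$\lambda'\ge0\quad\text{and}\quad h\ge2\lambda'+t\alpha\qquad\text{on }\mathcal C.\tag{8}$$

Order $\mathbb Z^n$ by $h$, breaking ties lexicographically. Fix a class, its smallest state $o$, and its minimum spanning tree. Let $T(e)$ be the tree path between the endpoints of $e$. Lemma 5 gives two facts.

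- **(T1)** Every $e'\in T(e)$ satisfies $e'\sqsubseteq e$.
- **(T2)** Every state $x$ satisfies $o\sqsubseteq x$. It is joined to $o$ by edges each of which is $\sqsubseteq x+\zeta$ for some short $\zeta$.

For (T1), use induction along the order. A redundant edge $e$ lies on a cycle of length at most $R_1$ whose other edges are smaller, and hence $\sqsubseteq e$. The path $T(e)$ is contained in the union of their tree paths. For (T2), iterate the assertion of Lemma 5 about states.

Let $p(x)$ be the minimum, over paths from $x$ to $o$, of the largest value of $\lambda'$ on an edge of the path. Set $p(o)=-\infty$. For $e$ leaving $x$, put $p(e)=\max\{p(x),\lambda'(e)\}$. By (T2) and the definition,
$$p(x)\le\lambda'(x)+R|\lambda'|,\qquad p(e)\ge\lambda'(x)-R|\lambda'|.\tag{9}$$

**Step 2: a distance with few values.** Fix $u\in\mathbb R$ and a coset $B$ of $S$ that contains a state of the class and has $\alpha(B)>\alpha(o)$. *Admit* an edge $e$ if $\lambda'(e)\le u$ and $e\sqsubseteq B+\zeta$ for some short $\zeta$. This condition depends only on $e$ modulo $S$. It passes from $e$ to every $e'\sqsubseteq e$.

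Let $H$ be the component of $o$ in the graph of admitted edges. It has these properties:

- It is strongly connected, because an edge $e=(z,r)$ is undone by at most $|\mathcal R|$ edges $(z,r')\sqsubseteq e$.
- By (T1), it contains the tree path between any two of its vertices.
- Its edges satisfy $p(e)\le u$.
- It contains every state $x\in B$ with $p(x)\le u$. Indeed, apply (T1) to a path realizing $p(x)$ and to the path in (T2). This shows that the tree path from $x$ to $o$ satisfies both conditions for admission.

Call a vertex $x$ of $H$ *active* if $\alpha(x)\ge\alpha(B)$. By (7), an edge $e$ of $H$ with an active endpoint satisfies $\|e-B\|\le C$. Give each edge the length $e^{h(e)}$. Let $\mathsf d(x)$ be the directed distance in $H$ from $x$ to the set of inactive vertices, which contains $o$.

We claim that $\mathsf d$ takes at most $C$ values. Let $E\subset\mathbb Z^n/S$ be the set of residues $e-B$ of admitted edges with $\|e-B\|\le C$. There are boundedly many possibilities for $E$, and for the residue $x-B$ of an active vertex. Fix both.

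Call a word in the reactions *suitable* if, run formally from this residue, it uses only residues in $E$ and ends where $\alpha<\alpha(B)$. Consider all pairs $(x,P)\in\mathbb N^d\times\mathbb N^E$ such that some suitable word with residue counts $P$ can be fired from $x$. This set does not otherwise depend on $h$, $B$ or $u$. By Dickson's lemma it has boundedly many minimal elements.

A shortest path from an active $x$ gives such a pair $(x,P)$. The word of a minimal pair $(x_0,P_0)\le(x,P)$ can be fired from $x$, stays in $H$, ends at an inactive vertex, and has no greater length. Hence
$$\mathsf d(x)=e^{h(B)}\sum_{b\in E}P_0(b)e^{h(b)}$$
for one of boundedly many $P_0$. This proves the claim.

Let $0=d_0<\dots<d_k$ be the values of $\mathsf d$, and put $J=2K^2|\mathcal R|^2$. Define $f=\Phi\circ\mathsf d$ on $H$, where $\Phi(0)=0$ and $\Phi$ has slope $J^{k-i+1}$ on $[d_{i-1},d_i]$. On edges of $H$ we have $|\Delta_e\mathsf d|\le|\mathcal R|e^{h(e)}$, so
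$$e^{-h(e)}|\Delta_ef|\le K^C\,\mathbf 1\{\|e-B\|\le C,\ p(e)\le u\}\qquad(e\in H).\tag{10}$$

Let $x$ be active, with $\mathsf d(x)=d_i$. The first edge of a shortest path has $e^{-h(e)}\Delta_ef\le-J^{k-i+1}$. Every other edge of $H$ leaving $x$ has $e^{-h(e)}\Delta_ef\le|\mathcal R|J^{k-i}$. Therefore
$$\sum_{e\in H\text{ leaving }x}\kappa_ee^{-h(e)}\Delta_ef\le-1\qquad(x\text{ active}).\tag{11}$$

**Step 3: extension.** We extend $f$ to the whole class so that
$$e^{-h(e)}|\Delta_ef|\le\epsilon(e):=K^C\exp\Big(-\frac tC\big(1+\|e-B\|\big)-2\big(p(e)-u\big)^+\Big)\qquad(e\notin H).\tag{12}$$
It suffices to prove
$$|f(x)-f(x')|\le\sum_{e\in\gamma}e^{h(e)}\epsilon(e)\tag{13}$$
whenever a path $\gamma$ of edges outside $H$ joins $x,x'\in H$. We can then use McShane's extension. Its value at $x$ is the minimum of $f(x')+\sum_{e\in\gamma}e^{h(e)}\epsilon(e)$ over $x'\in H$ and paths $\gamma$ from $x'$ to $x$ with no edge in $H$.

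Suppose $f(x)\ne f(x')$. Since $f$ takes $k+1$ values, two consecutive values between $f(x)$ and $f(x')$ differ by at least $|f(x)-f(x')|/k$. The tree path from $x$ to $x'$ lies in $H$, and one of its edges $e'$ crosses this gap. By (10),
$$|f(x)-f(x')|\le K^Ce^{h(e')},\qquad\|e'-B\|\le C .$$

This edge lies in $T(e)$ for some $e\in\gamma$, so $e'\sqsubseteq e$. If $e-e'\in S$, then $e$ and all of $T(e)$ would be admitted, which would put $e$ in $H$. So $e-e'\notin S$, and (7) gives
$$\alpha(e-e')\ge\max\{1,\|e-e'\|/R\}\ge(1+\|e-B\|)/C .$$
Following $T(e)$ to $e'$ and then moving within $H$ to $o$ shows that $p(e)\le\max\{\lambda'(e),u\}$. Since $\lambda'(e')\le u$, we get $(p(e)-u)^+\le\lambda'(e-e')$. Applying (8) to $e-e'$ proves (13).

**Step 4: summation.** Write $f_{B,u}$ for the extended function, and set
$$V_0=\sum_Be^{-s\alpha(B)}\int_{\mathbb R}e^{-u}f_{B,u}\,du .$$
The sum is finite. The integrals converge by (10), (12) and $f_{B,u}(o)=0$, since
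$$\int_{p(e)}^\infty e^{-u}du=e^{-p(e)},\qquad\int_{\mathbb R} e^{-u-2(p(e)-u)^+}du=2e^{-p(e)} .$$

Suppose $x$ does not minimize $h-\lambda$. By (T2), $o$ is a minimizer and $x-o\in\mathcal C\setminus S$. So $\alpha(x)>\alpha(o)$. The left side of (6) for $V_0$ has three kinds of contribution.

- When $x$ is active, the edges of $H$ contribute at most $-1$, by (11). This happens in particular when $x\in B$ and $u\ge p(x)$.
- When $x$ is an inactive vertex of $H$, we have $\alpha(B)\ge\alpha(x)+1$, and (10) applies.
- Edges outside $H$ obey (12).

Since $p(e)\ge p(x)$, the total is at most
$$e^{-s\alpha(x)-p(x)}\Big[-1+K^Ce^{-s}+K^C\sum_B e^{Cs\|x-B\|-t(1+\|x-B\|)/C}\Big].$$
At most $(2j+1)^n$ cosets have $\|x-B\|=j$. Choose $M_1$, and then $M_2$, so that the bracket is at most $-1/2$ for all $K\ge2$. By (9), $V=2e^{R|\lambda'|}V_0$ satisfies (6).

The same estimates give $e^{-h(e)}|\Delta_eV_0|\le K^Ce^{Cs}e^{-s\alpha(x)-p(e)}$ for every edge $e$ leaving any state $x$. With (9) and $|\lambda'|\le|\lambda|+Cs$, this proves (5) for $M$ large. ∎

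## 4. Covering the state space by linear energies

The gradient of $\log(x!/c^x)$ is roughly $\log x-\log c$. We must approximate it by the first members of separated pairs. We build these one coordinate at a time.

**Lemma 7.** Let $R,M\ge1$, and let $(\varphi,\psi)\in\mathbb R^k\times\mathbb R^k$ be $(2R^2,32R^2M^2g)$-separated. There are a discrete set $\mathcal N\subset\mathbb R$, unbounded in both directions, and numbers $\Psi(t)$ and $g(t)\in\{g,32Mg\}$ for $t\in\mathcal N$, with these properties.

1. The pair $((\varphi,t),(\psi,\Psi(t)))$ is $(R,Mg(t))$-separated, and $|\Psi(t)|\le R|\psi|+Mg$.
2. $\mathcal N$ contains $0$ and each $\varphi_i$, with $\Psi(0)=0$ and $\Psi(\varphi_i)=\psi_i$. The neighbours of these points in $\mathcal N$ are at distance $4Mg$ from them.
3. Consecutive points $t<t'$ satisfy $g/8\le t'-t\le4Mg$ and $0\le\Psi(t')-\Psi(t)\le(t'-t)/4$. They have a *switch* $\sigma\in\{t,t'\}$, different from $0$ and the $\varphi_i$, with $|\sigma-t|\le g(t)/4$ and $|\sigma-t'|\le g(t')/4$.

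*Proof.* Consider the points $(p,p')=(\varphi(\zeta)/q,\psi(\zeta)/q)$ for integer $\zeta,q$ with $|\zeta|\le R$ and $1\le q\le R$. By separation, the difference of two distinct such points satisfies, up to sign, $32M^2g\le\Delta p'\le\Delta p/4$. So there is a nondecreasing $\frac14$-Lipschitz function $\Psi$ through these points, with slope $\frac14$ within distance $4Mg$ of each $p$. Take it constant beyond the outermost of these intervals.

Put each $p$ in $\mathcal N$, with scale $g(p)=32Mg$. Subdivide the complement of the intervals $(p-4Mg,p+4Mg)$ with mesh in $[g/8,g/4]$. Put the subdivision points, including all endpoints, in $\mathcal N$ with scale $g$. Take each switch to be a subdivision point. This gives properties 2 and 3.

For each $t\in\mathcal N$ and each $(p,p')$, either $(t,\Psi(t))=(p,p')$, or
$$Mg(t)\le\pm(\Psi(t)-p')\le\pm(t-p)/4$$
for one choice of sign. This is the required separation for vectors with nonzero last coordinate. The hypothesis covers the other vectors. ∎

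**Proposition 8.** Fix $R,M,A\ge2$. There is $C$, depending only on these numbers, $d$ and $|\mathcal R|$, such that the following holds for all $g_0\ge C$, $\gamma\in\mathbb R^d$ and $\omega\in\mathbb R^{\mathcal R}$. There is a countable family of *branches* $j$ with data
$$g_j\in[g_0,Cg_0],\qquad h_j=(\hat\gamma+\varphi_j,\hat\omega),\qquad\lambda_j,\qquad W_j(x)=e^{b_j+h_j(x)-\lambda_j(x)},$$
such that:

**(a)** $(h_j,\lambda_j)$ is $(R,Mg_j)$-separated, and $|\lambda_j|\le Cg_0$.

**(b)** Each coordinate of $(\hat\gamma,\hat\omega)$ is within $g_j/4$ of the corresponding coordinate of $(\gamma,\omega)$.

**(c)** $W=\sum_jW_j$ is finite on $\mathbb N^d$. Say that $j$ *fits* $x$ if $|\log(x_i\vee1)-\varphi_{j,i}|\le d\,g_j$ for all $i$. Then
$$\sum_{j\text{ not fitting }x}W_j(x)\max_i\big(1\vee x_ie^{-\varphi_{j,i}}\big)^A\le\exp(-e^{g_0/5})\,W(x).\tag{14}$$

*Proof.* **Construction.** Start with the empty pair and the scale $g_0$. Apply Lemma 7 a total of $2d+|\mathcal R|$ times. Each time, append a point $t$ and replace the scale by $g(t)$. Choose the parameters of the lemma backwards, so that the final pair is $(2R,Mg)$-separated, where $g$ is its scale. Scales never decrease. All scales and all values of $\Psi$ are $O(g_0)$.

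In the first $d+|\mathcal R|$ applications, choose $t$ within $g(t)/4$ of the successive coordinates of $(\gamma,\omega)$. Property 3 makes this possible. These points form $(\hat\gamma,\hat\omega)$.

A branch consists of an ordering $i_1,\dots,i_d$ of the species and of choices
$$\infty=t_0>t_1\ge\dots\ge t_d\ge0$$
in the remaining $d$ applications. The sets $\mathcal N_k$ and functions $\Psi_k$ used there depend only on the earlier points, and not on the ordering. Write $g^{(k)}$ for the scale after choosing $t_k$. Put $\varphi_{j,i_k}=t_k$ and $g_j=g^{(d)}$. Form $\lambda_j$ from the values of $\Psi$ in the same way that $h_j$ is formed from the chosen points. Then (a) and (b) hold.

To define the offsets, put $m_k(t)=t-\Psi_k(t)$ for $t\in\mathcal N_k\cap[0,t_{k-1}]$. Between consecutive points, $m_k$ increases by an amount in $[1,Cg_0]$. Choose $b_k(t)$ so that the lines
$$X\mapsto m_k(t)X+b_k(t)$$
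of consecutive points cross at $X=e^\sigma$, where $\sigma$ is their switch. Normalize by $b_1(0)=0$, and by $b_k(t_{k-1})=0$ for $k\ge2$. The offset of the branch is $\sum_kb_k(t_k)$. Up to a factor common to all branches,
$$W_j(x)=\exp\sum_k\big(m_k(t_k)x_{i_k}+b_k(t_k)\big).$$

**One step.** Fix $x$ and the pairs $(t_l,i_l)$ for $l<k$. Let $X_k$ be the sum of the coordinates of $x$ not yet used. Let $Z(t)$ be the total weight of the continuations with $t_k=t$, counting only the factors with index at least $k$. Put $a(t)=m_k(t)X_k+b_k(t)$. Then
$$a(t)\le\log Z(t)\le a(t)+C\log(2+t)+Cg_0e^{t-4g(t)}.\tag{15}$$
For the lower bound, take all later points equal to $t$ and use property 2. For the upper bound, there are at most $d!(1+t)^d$ continuations. Their slopes are at most $m_k(t)$. Their later switches are at most $t-4g(t)$, so a geometric sum bounds their later offsets.

Put $\ell_k=\min\{\log(X_k\vee1),t_{k-1}\}$. Call $t$ *bad* if $|t-\ell_k|>g(t)/2$. For bad $t$ set $u=\max\{\ell_k,\,t-g(t)/4\}$. Let $t'$ be the neighbour of $t$ in the direction of $\ell_k$, which is an allowed point, and let $\sigma$ be their switch.

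- If $t<\ell_k$, then $X_k\ge e^u$ and $\sigma\le u-g(t)/4$.
- If $t>\ell_k$, then $\sigma\ge u$ and $X_k\le e^{u-g(t)/4}$.

In both cases $a(t')-a(t)\ge e^u/2$. Also $u\ge\max\{g_0/4,\,t/2\}$ and $t-4g(t)\le u-3g_0$. So for large $g_0$ the error in (15) is at most $e^u/4$, and
$$Z(t)\le\exp(-e^u/4)\,Z(t').$$
For $k=1$ and large $t$, this shows that $W(x)<\infty$.

Choose a random branch with probability $W_j(x)/W(x)$. Conditionally on the first $k-1$ pairs,
$$\mathbb E\big[e^{A(\ell_k-t_k)^+};\ t_k\text{ bad}\big]\le\sum_{t\text{ bad}}e^{Au-e^u/4}\le\sum_{t\text{ bad}}e^{-t-e^u/8}\le2\exp(-e^{g_0/4}/8).$$
If $t_k$ is not bad, then $e^{A(\ell_k-t_k)^+}\le e^{Cg_0}$. Put $Y=\sum_k(\ell_k-t_k)^+$. Successive conditioning gives
$$\mathbb E\big[e^{AY};\text{ some step is bad}\big]\le e^{Cg_0}\exp(-e^{g_0/4}/8).\tag{16}$$

**Conclusion.** Since $X_k\le X_{k-1}$, induction gives
$$\log(x_{i_k}\vee1)-t_k\le\log(X_k\vee1)-t_k\le\sum_{l\le k}(\ell_l-t_l)^+\le Y.\tag{17}$$
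Call a branch *sorted* if $x_{i_k}\ge x_{i_{k+1}}$ whenever $t_k=t_{k+1}$. Permuting species that have equal points does not change the data of a branch. So the sum in (14) is at most $d!$ times the same sum over sorted branches. By (16) and (17), it remains to show that a sorted branch with no bad step fits $x$.

The upper bound follows from (17) and $Y\le dg_j/2$. For the lower bound, it suffices to treat an index $k$ that is last in a block of equal points and has $t_k>g^{(k)}$. Then $X_k\ge e^{t_k-g^{(k)}/2}$, which settles the case $k=d$.

If $k<d$, separation gives $t_{k+1}\le t_k-4g^{(k+1)}$. Thus $\ell_{k+1}\le t_k-3g^{(k)}$, and so $X_{k+1}\le e^{t_k-3g^{(k)}}$. Hence $x_{i_k}=X_k-X_{k+1}\ge e^{t_k-g^{(k)}}$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Discard loops, and choose an integer $A\ge2$ that bounds the size of every complex. Add one species, and pad each complex $y$ with $A-|y|$ copies of it. Let $R,M$ be the constants of Proposition 6 for the padded network. Functionals are extended by zero in the new coordinate, which preserves separation.

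Apply Proposition 8 with parameters $R,C_1M,A$ and with
$$\gamma=-\log c,\qquad\omega=-\log w,\qquad g_0=C_2\log(2K).$$
Here $C_1$ is fixed below, and $C_2$ is then taken large. By (a) and (b), $\omega_{r'}\le\omega_r$ implies $\hat\omega_{r'}\le\hat\omega_r$. Since $w$ is balanced, each $h_j$ satisfies the cycle hypothesis of Proposition 6.

We have $W_j(x+e_i)/W_j(x)=e^{\varphi_{j,i}+O(g_0)}/c_i$. By (14), the branches fitting a state carry at least half of its weight. Applying this at $x$ gives the lower bound in (1), and applying it at $x+e_i$ gives the upper bound. In particular, $W$ has finite sublevel sets. Let $o$ minimize $W$ on $\Gamma$.

For an edge $e=(x-y_r,r)$, the ratio of the true rate to the linear rate is
$$\frac{\kappa_rq_r(x)}{e^{h_j(x)-h_j(e)}}=\kappa_r\,(x)_{y_r}e^{-\varphi_j\cdot y_r}\,e^{(\gamma-\hat\gamma)\cdot y_r+\hat\omega_r-\omega_r}.$$
If $j$ fits $x$, this lies in $[1/K_j,K_j]$, where $K_j=e^{C_1g_j}$ and $C_1$ depends only on $d$ and $A$. For every $j$ it is at most $K_j\max_i(1\vee x_ie^{-\varphi_{j,i}})^A$.

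For large $L$, let $\Gamma_L$ be the component of $o$ in the graph of edges $(z,r)$ with $|z|\le L-A$. The map $x\mapsto(x,L-|x|)$ identifies it with a class of the padded network. The sets $\Gamma_L$ increase to $\Gamma$.

Apply Proposition 6 to $(h_j,\lambda_j,K_j)$. This gives functions $V_{j,L}$ on $\Gamma_L$, which we normalize to vanish at $o$. Put
$$V_L=2\sum_je^{b_j}V_{j,L}.$$
By (5) and (14), the series converges and $V_L$ satisfies (2) on the retained edges, with constant $e^{Cg_0}$.

Consider the drift of $e^{b_j}V_{j,L}$ at $x$, along the retained edges.

- If $j$ fits $x$ and $x$ does not minimize $W_j$ on $\Gamma_L$, the drift is at most $-W_j(x)$, by (6).
- If $j$ fits $x$ and $x$ is a minimizer, then $W_j(x)\le W_j(o)$. By (5), the drift is at most $-W_j(x)+e^{Cg_0}W_j(o)$.
- The branches not fitting $x$ contribute at most $e^{Cg_0}\exp(-e^{g_0/5})W(x)$ in total.

For large $C_2$, the drift of $V_L$ is therefore at most $-W(x)+e^{Cg_0}W(o)$. The drift is nonnegative at a minimizer of $V_L$. So all minimizers lie in the finite set $\{W\le e^{Cg_0}W(o)\}$, which does not depend on $L$.

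By (2) and $V_L(o)=0$, a subsequence of $V_L$ converges pointwise. Its limit $V$ attains its minimum and satisfies (2) and (3). Divide $V$ and $W$ by $W(0)$. All constants have the form $e^{Cg_0}\le(2K)^{C_0}$.

Finally, (3) gives
$$K\,(V(x)-\min V)\sum_rq_r(x)\ge W(x)-CW(o),$$
so $V$ has finite sublevel sets. The Foster–Lyapunov criterion [13] says that an irreducible chain is non-explosive and positive recurrent, with $\pi(W)\le b$, if the drift of $V$ is at most $-W+b$ and $V,W$ have finite sublevel sets. Thus $\pi(x)\le CW(x')/W(x)$. Applying (1) along a shortest lattice path from $x$ to $x'$ gives (4). ∎

### Proof of Theorem 2

Use (4) with $c_i=w_r=\Omega$. Its constant $C$ is independent of $\Omega$ and of the class. Put $H(u)=\sum_i(u_i\log u_i-u_i)$. For states $x=\Omega u$ and $x'=\Omega u'$ in one class, Stirling's formula gives
$$\log\pi(x)\le-\Omega\big[H(u)-H(u')-|u-u'|\log C\big]+O\big(\log(2+|x|+|x'|)\big).\tag{18}$$

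Let $o=\Omega u^0$ lie in the class, with $u^0\in[\delta,1/\delta]^d$. Since $H$ is superlinear, taking $x'=o$ gives $\pi(x)\le e^{-|x|}$ for $|x|>L\Omega$, where $L$ is a large constant.

Now suppose $|u|\le L$ and $u_i<\eta$ for some $i$, where $\eta<\delta/2$. Put $u'=u+\eta(u^0-u)$. By convexity,
$$H(u)-H(u')\ge\eta\sum_l(u_l-u^0_l)\log u'_l .$$
Every term of the sum is bounded below in terms of $L$ and $\delta$. The $i$-th term is at least $\frac\delta2\log\frac\delta{2\eta}$. Since $|u-u'|=O(\eta)$, we can fix $\eta$ so small that the bracket in (18) is at least $\eta$.

The class contains a state within bounded distance of $\Omega u'$. To see this, write $x-o=\sum_rn_r\zeta_r$ with $n_r\in\mathbb N$, and follow the walk $o+\sum_r\lfloor tn_r\rfloor\zeta_r$ for $0\le t\le1-\eta$. It stays within bounded distance of a segment on which all coordinates are at least $\eta\delta\Omega$. So all its steps are possible when $\Omega$ is large.

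Hence $\pi(x)\le e^{-\eta\Omega+O(\log\Omega)}$. There are $O(\Omega^d)$ such states. Summing the two bounds proves the theorem. ∎

## 6. Proof of Theorem 3

Fix a compact box $\mathcal K\subset\mathcal O$. Constants are now uniform in $v\in\mathcal K$ and large $N$, and we often suppress both. Choose $K$ so that $k_r$ and $k_r^N$ lie in $[1/K,K]$ on $\mathcal K$.

Apply Theorem 1 with $c_i=N^{-a_i}$ and $w_r=N^{\rho_r-1}$. These weights are balanced by (H1). We have
$$q_r(z)=(z)_{y_r}N^{a\cdot z-\vartheta_r(z)},\qquad C^{-|z|}\le\frac{W(z)}{z!\,N^{a\cdot z}}\le C^{|z|}.$$
Since $W(o)\le C$, there is a fixed finite set $D\subset\{z\in\Gamma:a\cdot z=0\}$ such that
$$\mathcal AV\le-\tfrac12W+C\mathbf 1_D.\tag{19}$$
The minimum of $V$ is attained in $D$. Normalize it to be $1$. By (H3), $s=0$ on $D$.

### Step 1: the size of $V$

Put $\Lambda(z)=z!\,N^{s(z)}$. We claim that
$$V(z)\le C^{1+|z|}\Lambda(z).\tag{20}$$

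First we join $z$ to $o$ by at most $C(1+|z|)$ edges of cost at most $s(z)$, through states $x$ with $|x|\le|z|+C$. Let $Q_0$ be a common denominator of $a$ and $\beta$, and let $B_0$ be a large fixed integer. Attach to each state $x$ the extra coordinate $Q_0(B_0+s(z)-a\cdot x)$. The condition $\vartheta_r(x)\le s(z)$ says that this coordinate is at least $Q_0(B_0+1-\beta_r)$. So the paths of cost at most $s(z)$ are paths of one fixed network on $\mathbb N^{d+1}$. Lemma 4 gives the required path.

This is the only use of rationality. In case (A), apply Lemma 4 directly. In case (B), use the explicit path given there.

On each edge of the path, with tail $x$, (2) gives
$$|\Delta_rV(x)|\le C^{1+|x|}x!\,N^{s(z)}\le C^{1+|z|}\Lambda(z).$$
This bounds $|V(z)-V(o)|$. Applying the bound also at the minimizer of $V$ proves (20).

### Step 2: limits of stationary laws

Fix $z_*$ with $s(z_*)=0$. Add to $\mathcal A_v$ a jump $o\to z_*$ at rate $1$. The choice $z_*=o$ adds nothing. By (19) and (20), the new chain has a stationary law $\tilde\pi$ with $\tilde\pi(W)\le C$. Thus
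$$u^N(z):=N^{a\cdot z}\tilde\pi(z)\le C^{1+|z|}/z!,\tag{21}$$
where $C$ may depend on $z_*$.

*Claim.* As $N\to\infty$ and the parameter tends to $v\in\mathcal K$, the functions $u^N$ converge pointwise. The limit is strictly positive and depends only on $v$ and $z_*$.

Let $u$ be a subsequential limit. By (21), $\sum_{a\cdot z=0}u(z)=1$. The stationary flux through an edge $e$ with tail $z$ and cost $\vartheta$ is $N^{-\vartheta}j(e)u^N(z)$, where $j(e)=k_r(v)(z)_{y_r}$. For the added edge, take $j=1$ and cost $0$.

List the possible costs as $\theta_1<\theta_2<\cdots$. An *$l$-cluster* is a component of the graph of edges of cost at most $\theta_l$. The $0$-clusters are single states. Clusters are strongly connected, by (H1) and $s(z_*)=0$.

The stationary fluxes into and out of an $(l-1)$-cluster are finite and equal. Multiply them by $N^{\theta_l}$ and pass to the limit, using (21). It follows that the numbers $j(e)u(z)$, on the edges of cost $\theta_l$, form a summable circulation between $(l-1)$-clusters.

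We show by induction that on each $l$-cluster every subsequential limit is either zero or strictly positive, and that any two positive limits are proportional.

If $u$ vanishes on one $(l-1)$-cluster, that cluster has no outflow and hence no inflow. So $u$ vanishes on its predecessors, and then on the whole $l$-cluster.

Two positive limits are proportional on each $(l-1)$-cluster. They therefore define the same irreducible jump chain between these clusters. Their outflows are summable invariant measures of this chain, and so are proportional.

The clusters containing $o$ increase to $\Gamma$. With the normalization of $u$, this proves the claim.

Put $Gf(z)=\mathbb E_z\int_0^{\tau_o}f(Z_t)\,dt$. The excursion formula is
$$\frac{\pi(f)}{\pi(o)}=f(o)+\sum_{z\ne o}\mathcal A(o,z)Gf(z).$$
Applying it to both chains gives
$$Gf(z_*)=\frac{\tilde\pi(f)}{\tilde\pi(o)}-\frac{\pi(f)}{\pi(o)}.\tag{22}$$
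By the claim and compactness of $\mathcal K$, $G1$ is uniformly bounded on $D$. By the strong Markov property, $G\mathbf 1_D\le C$ on all of $\Gamma$.

### Step 3: the Poisson equation

Call a family $f=f^N(v,z)$ *tame* if $|f|\le C_\varepsilon\Lambda^\varepsilon$ for every $\varepsilon>0$. Call it *moderate* if $N^{s(z)-a\cdot z}f$ is tame. We use three facts.

**(i)** Tame functions are moderate, by (H3). The product of a tame and a moderate function is moderate. Moderate functions satisfy $|f|\le CN^{a\cdot z}\sqrt{z!}\le CW$.

**(ii)** If $r$ is coupled and $f$ is tame, then $q_rf$ and $q_rf(\cdot+\zeta_r)$ are moderate. This holds because (H3) gives $s(z)\le\vartheta_r(z)$, and hence also $s(z+\zeta_r)\le\vartheta_r(z)$.

**(iii)** $G$ maps moderate functions to tame functions.

To prove (iii), let $0<\varepsilon<1$. Concavity and (19) give
$$\mathcal AV^\varepsilon\le-\tfrac\varepsilon2V^{\varepsilon-1}W+C\mathbf 1_D .$$
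By Dynkin's formula, Step 2 and (20),
$$G(V^{\varepsilon-1}W)\le C_\varepsilon V^\varepsilon\le C_\varepsilon\Lambda^{2\varepsilon}.$$
On the other hand, (20) gives
$$V^{\varepsilon-1}W\ge C^{-1-|z|}N^{a\cdot z-s(z)}\Lambda^\varepsilon\ge C_\varepsilon^{-1}N^{a\cdot z-s(z)}\Lambda^{\varepsilon/2}.$$
These two bounds prove (iii).

For moderate $f$, put $Pf=G(f-\pi f)$. This function is tame, vanishes at $o$, and satisfies $\mathcal APf=\pi f-f$. At $o$, the last identity is the excursion formula.

For fixed $N$ and tame $g$, the sums in $\pi(\mathcal Ag)$ converge absolutely, so $\pi(\mathcal Ag)=0$. Applying this to $g^2$ shows that a tame solution of $\mathcal Ag=0$ is constant. Consequently, with $g=(\mathcal A_{v'}-\mathcal A_v)P_vf$,
$$\pi_{v'}f-\pi_vf=\pi_{v'}g,\qquad P_{v'}f-P_vf=P_{v'}g .$$
Only coupled reactions depend on $v$. So (ii), (iii) and these identities give first Lipschitz continuity in $v$, and then
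$$\partial(\pi f)=\pi\big(\partial f+(\partial\mathcal A)Pf\big),\qquad\partial(Pf)=P\big(\partial f+(\partial\mathcal A)Pf\big).$$
By induction, if $f$ and all its $v$-derivatives are moderate, then all derivatives of $\pi f$ are bounded and all derivatives of $Pf$ are tame.

This applies to $F$, for which $PF=\chi$. It also applies to
$$Q=\sum_rk_rq_r\big(\xi_r\xi_r^\top+\xi_r\Delta_r\chi^\top+\Delta_r\chi\,\xi_r^\top\big)+\chi(F-\bar F^N)^\top+(F-\bar F^N)\chi^\top .$$
The identity $\pi(\mathcal A(\chi\chi^\top))=0$ gives $\Sigma^N=\pi(Q)$.

Suppose $f$ is moderate and $N^{-a\cdot z}f(z)$ converges for each $z$. Then $\tilde\pi(f)$ converges, by Step 2, (i) and dominated convergence. So $\bar F^N$ converges. By (22), $\chi(z_*)$ converges whenever $s(z_*)=0$.

Each term of $N^{-a\cdot z}Q(z)$ that involves $\chi$ is a convergent factor times $N^{-\theta}\chi(z')$, with $\theta\ge s(z')$. If $\theta>0$, it tends to $0$ by tameness. If $\theta=0$, then $s(z')=0$ and it converges. Hence $\Sigma^N$ converges too. The derivative bounds turn pointwise convergence into uniform convergence of all derivatives. This proves the first part of the theorem.

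### Step 4: localization

Choose boxes $\mathcal K'\subset\operatorname{int}\mathcal K$ with $v([0,T])\subset\operatorname{int}\mathcal K'$. Let $\mathcal L$ be the generator of $(X^N,Z^N)$. For a large constant $b$, let $\sigma$ be the minimum of $T$, the exit time of $X^N$ from $\mathcal K'$, and the first time that $W(Z^N)>N^b$. Before $\sigma$ the process lives on a finite set. There, (3) gives $\mathcal LV\le N(C-W)$. Hence
$$\mathbb E\int_0^\sigma W(Z^N_t)\,dt\le C.\tag{23}$$

At a state $z$, the total jump rate is at most $N^CW(z)^{1/2}$. By (1), a jump leads to a state where $W\le N^CW(z)^2$. So the rate of jumps from $z$ into $\{W>N^b\}$ is at most $N^{C-b/4}W(z)$. For $b$ large, (23) shows that such a jump occurs by time $\sigma$ with probability $o(1)$.

Also $\Lambda\le CW^2$. So every tame function is $O(N^\varepsilon)$, for every $\varepsilon>0$, up to and including time $\sigma$. From now on all processes are stopped at $\sigma$, and error terms are uniform in time.

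If $f$ and its first $v$-derivatives are tame, then (ii) and $k^N_r=k_r+O(1/N)$ give
$$\mathcal Lf=N\mathcal Af+(\text{a moderate function}).\tag{24}$$
Let $M^f$ be the Dynkin martingale of $f$. If $\mathcal Af$ is also moderate, then (23) gives
$$\mathbb E[M^f]_\sigma=\mathbb E\big(f^2(\sigma)-f^2(0)\big)-2\,\mathbb E\int_0^\sigma f\mathcal Lf\,dt=O(N).\tag{25}$$
Applying (24) and (25) to the entries of $PQ$ gives
$$\int_0^t\big(Q-\Sigma^N\big)\,dt'=O_{\mathbb P}(N^{-1/2}).\tag{26}$$

### Step 5: the limit theorems

By (24), $\mathcal L(v+\chi/N)=\bar F^N(v)+O(W/N)$. Let $N^{-1/2}M^N$ be the Dynkin martingale of $v+\chi/N$. Then
$$X^N(t)=X^N(0)+\int_0^t\bar F^N(X^N)\,dt'+N^{-1/2}M^N(t)+O_{\mathbb P}(N^{\varepsilon-1}).\tag{27}$$
The jumps of $M^N$ are $O(N^{\varepsilon-1/2})$. By (23) and (25), $\mathbb E|M^N(\sigma)|^2\le C$.

Doob's and Gronwall's inequalities give $X^N-v^N=O_{\mathbb P}(N^{-1/2})$ up to time $\sigma$. Since $v^N\to v$ uniformly, $\mathbb P(\sigma=T)\to1$. This proves the law of large numbers and the assertion about explosion.

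Expanding the squared jumps and using (24), the predictable covariation of $M^N$ has density
$$Q+N^{-1}\mathcal L(\chi\chi^\top)+O(W/N).$$
The jumps of $\chi\chi^\top$ are at most $O(N^\varepsilon)$ times those of $\chi$. By (25), its Dynkin martingale is therefore $O_{\mathbb P}(N^{1/2+\varepsilon})$. So the time integral of the middle term tends to $0$ in probability. With (26), we get
$$\langle M^N\rangle_t\to\int_0^t\Sigma(v(t'))\,dt'\qquad\text{in probability.}$$

The martingale central limit theorem [9, Theorem 7.1.4] applies to martingales whose jumps vanish uniformly and whose continuous predictable covariations converge in probability to a continuous deterministic limit. It gives
$$M^N\Rightarrow\int_0^\cdot\Sigma(v)^{1/2}dB.$$

Finally, put $U^N=\sqrt N(X^N-v^N)$. Taylor's formula, (27) and the convergence of $D\bar F^N$ give
$$U^N(t)=U^N(0)+\int_0^tD\bar F(v)\,U^N\,dt'+M^N(t)+o_{\mathbb P}(1).$$
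The solution of this linear equation depends continuously on its forcing term. Hence $U^N\Rightarrow U$. ∎
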